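\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\def\cS{{\mathscr S}}
\def\St{{\rm St}}
\def\ve{\varepsilon}
\def\ov{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\Large\bf Topological rank of compactly generated simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper concerns the class $\cS$ of non-discrete, compactly generated, topologically simple, totally disconnected locally compact groups; see \cite{CRW}, \cite{Ca}, \cite{CaMo} for its place in the structure theory and for open problems about it. The topological rank $d(G)$ of a topological group is the least number of elements generating a dense subgroup. Finite simple groups are $2$-generated \cite{Ste}, \cite{AsGu}, and connected simple Lie groups have topological rank $2$ \cite{Ku}. This leads to the following question: Is every group in $\cS$ topologically $2$-generated, and if not, is $d$ at least bounded on $\cS$?

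For discrete simple groups the first half is a problem of Wiegold. It was answered negatively by Guba \cite{Gu}, and Osin and Thom \cite{OsTh} constructed finitely generated simple groups of arbitrarily large rank. For non-discrete groups the known results point the other way: the type preserving automorphism group of a locally finite regular tree \cite{AbGl} and many complete Kac--Moody groups \cite{Cap} are topologically $2$-generated. To our knowledge, no group in $\cS$ was known to need three generators.

\medskip
We answer both halves of the question in the negative. Call a locally compact group $G$ {\it positively $k$-generated} if the $k$-tuples generating a dense subgroup form a set of positive Haar measure in $G^k$.

\begin{theorem}\label{main}
For every $k\ge 3$ there is an abstractly simple, compactly presented group $G\in\cS$ with the following two properties:
\begin{itemize}
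\item[{\rm a)}] Any $k-1$ elements of $G$ lie in a proper open subgroup.
\item[{\rm b)}] $G$ is positively $k$-generated.
\end{itemize}
In particular $d(G)=k$.
\end{theorem}

These groups are universal groups $U(F)^+$ in the sense of Burger and Mozes \cite{BuMo1}, in the form given by Smith \cite{Sm} for trees of infinite valency. Infinite valency cannot be avoided:

\begin{theorem}\label{finite}
Let $F$ be a transitive permutation group of finite degree at least $3$ which is generated by its point stabilizers. Then the simple group $U(F)^+$ is positively $2$-generated.
\end{theorem}

\begin{corollary}
Every integer $k\ge2$ is the topological rank of a group in $\cS$.
\end{corollary}

A related question is studied in the paper \cite{BuMo2} of Burger and Mozes. They show that, for $F$ finite, finite generation of a vertex stabilizer in $U(F)$ is decided by a point stabilizer of $F$, which has to be perfect and to fix no second point. Their method, which goes back to Bhattacharjee \cite{Bh}, is to expose random elements of an iterated wreath product one level at a time and to bound the probability of falling into a maximal subgroup. A similar bound appears in our argument for the non-compact group $U(F)^+$. There a hyperbolic element carries deep levels back to the top, so that one random element provides infinitely many independent samples and perfectness is no longer needed. Generation then becomes a question about the subgroups generated by a few point stabilizers of $F$, and we construct $F$ so that this question has a sharp threshold. The case $F={\rm Sym}_d$ of Theorem \ref{finite} is contained in \cite{AbGl}.

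Smith's construction has been used before to import properties of other groups into $\cS$, see \cite{Sm}, \cite{CFG}, \cite{Gi}. Large rank does not pass through it automatically, because $F$ is a quotient of a vertex stabilizer but not of $U(F)^+$. Indeed, Corollary \ref{two} gives a condition on one pair of points which forces $d(U(F)^+)=2$, whatever the rank of $F$.

\medskip
We now fix notation. A permutation group $F<{\rm Sym}(\Omega)$ with $|\Omega|\ge3$ is {\it admissible} if it is finitely generated and transitive, and its point stabilizers $F_\omega$ are finite and generate $F$. Let $T$ be the regular tree of valency $|\Omega|$. Edges are oriented: $\ve$ has an origin $o(\ve)$ and a reverse $\ov\ve$, and $\St(v)$ is the set of edges with origin $v$. Identify each $\St(v)$ with $\Omega$. Let $G=U(F)^+$ be the group of type preserving automorphisms $g$ of $T$ such that all the bijections $\St(v)\to\St(gv)$ induced by $g$ belong to $F$. Since $F$ is transitive, the identifications can be corrected by elements of $F$, one vertex after another, to give a legal colouring. Thus $G$ is the group $\mathcal U(F,F)$ of \cite{Sm}. By \cite[Theorem 1]{Sm}, $G$ with the permutation topology belongs to $\cS$ and is abstractly simple, and each local action $\pi_v\colon G_v\to F$ is onto. We will use three elementary facts.

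\begin{itemize}
\item[(i)] $G$ is transitive on the edges with origin of a given type, so $G=G_v*_{G_\ve}G_w$ for an edge $\ve$ from $v$ to $w$. The group $G_\ve=\pi_v^{-1}(F_\ve)$ is compact and open. Hence, if the stabilizers in $F$ of some edges of $\St(v)$ generate $F$, their stabilizers in $G$ generate $G_v$. If $F$ is finitely presented, the amalgam shows that $G$ is compactly presented, as $\ker\pi_v$ is compact.

\item[(ii)] Let $T(\ve)$ be the set of vertices closer to $o(\ov\ve)$ than to $o(\ve)$, and let $R(\ve)<G$ be the subgroup fixing all vertices outside $T(\ve)$. It is an iterated wreath product of point stabilizers, and $G_\ve=R(\ve)\times R(\ov\ve)$. If $\ve,\dots,\eta,\dots,\ve'$ is a reduced path, then $R(\eta)\le R(\ve)$ and $R(\ov\eta)\le R(\ov{\ve'})$, so $G_\eta\le\langle G_\ve,G_{\ve'}\rangle$.

\item[(iii)] For every finite reduced path there is a non-empty open set of hyperbolic elements whose axes contain it. Indeed, extend it to a reduced path $\ve_1,\dots,\ve_r$ with $r\ge3$ odd, and take the elements $g$ with $g\ve_1=\ve_r$.
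\end{itemize}

The paper is organized as follows. Section 1 contains the probabilistic argument, which gives the upper bounds and Theorem \ref{finite}. In Section 2 we construct an admissible group generated by $2k-1$ point stabilizers, in which all smaller configurations generate virtually free groups. In Section 3 a folding argument shows that its universal group satisfies Theorem \ref{main} a).

\section{A variant of Bhattacharjee's estimate}

In this section $F$ is admissible and $G=U(F)^+$. The following proof uses the fact that a suitable power of a random tree automorphism acts below a vertex as a Haar random element. This observation is due to Ab\'ert and Vir\'ag \cite{AbVi} and is also used in \cite{AbGl}.

\begin{proposition}\label{random}
Let $g\in G$ be hyperbolic and let $f$ be any edge. For almost every $h\in G_f$, the closure $H$ of $\langle g,h\rangle$ contains $G_\ve$ for all edges $\ve$ on the axis of $g$.
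\end{proposition}

\begin{proof}
Let $h$ be Haar random in $K=G_f$. Let $\ve$ be an edge of the axis pointing in the direction of translation, and let $Y\subset T(\ve)$ be finite and $R(\ve)$-invariant. By (ii), $G_\ve$ and $R(\ve)$ induce the same finite group $W$ on $Y$. We claim that almost surely $H\cap G_\ve$ surjects onto $W$.

Put $\ve_j=g^j\ve$, and consider only those $j$ which are so large that both ends of $f$ lie outside $T(\ve_j)$. The half-trees $T(\eta)$, for $\eta$ in the finite orbit $K\ve_j$, are pairwise disjoint, and
\[
N_j=\prod_{\eta\in K\ve_j}R(\eta)
\]
is a closed normal subgroup of $K$ fixing every edge of $K\ve_j$. The groups $N_j$ decrease, and any given finite set of vertices is fixed by $N_j$ for $j$ large. Let $m_j$ be the length of the $\langle h\rangle$-orbit of $\ve_j$; it depends only on $hN_j$. Then $g^{-j}h^{m_j}g^j\in H\cap G_\ve$. Let $w_j\in W$ be the image of this element.

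An element $u\in R(\ve_j)$ acts trivially on $h^iT(\ve_j)$ for $0<i<m_j$. Hence $(hu)^{m_j}$ and $h^{m_j}u$ agree on $T(\ve_j)$. Replacing $h$ by $hu$ therefore preserves the Haar measure and the coset $hN_j$, and multiplies $w_j$ on the right by the image of $g^{-j}ug^j\in R(\ve)$. This image can be any element of $W$. It follows that $w_j$ is uniformly distributed and independent of $hN_j$.

On the other hand, $w_j$ depends only on the action of $h$ on $K\ve_j$ and on the finite set $Kg^jY$. It is thus determined by $hN_{j'}$ for all large $j'$. So there is a sequence $j_1<j_2<\cdots$ along which the $w_j$ are independent and uniform. The probability that $w_{j_1},\dots,w_{j_r}$ fail to generate $W$ is at most
\[
\sum_{M<W\ {\rm maximal}}\frac1{[W:M]^{r}},
\]
which tends to $0$ as $r\to\infty$. This proves the claim.

There are countably many pairs $(\ve,Y)$, so almost surely the claim holds for all of them. Let $\lambda\in R(\ve)$ and let $Y_0$ be a finite set of vertices. For $i$ large, $\ve'=g^{-i}\ve$ satisfies $Y_0\subset T(\ve')$ and $\lambda\in R(\ve')$. The claim for $(\ve',R(\ve')Y_0)$ gives an element of $H$ which agrees with $\lambda$ on $Y_0$. As $H$ is closed, $R(\ve)\le H$. The same argument for $g^{-1}$ gives $R(\ov\ve)\le H$, and we conclude by (ii).
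\end{proof}

The tuples generating a dense subgroup form a $G_\delta$ set, so Fubini's theorem applies to them in the next two proofs.

\begin{corollary}\label{upper}
Let $k\ge2$ and assume that $F$ is generated by the stabilizers of $2k-1$ distinct points. Then $G$ is positively $k$-generated.
\end{corollary}

\begin{proof}
Fix a vertex $v$ and distinct edges $f_0,\dots,f_{2k-2}\in\St(v)$ whose stabilizers generate $G_v$. Let $w=o(\ov{f_0})$. As $F$ is transitive, there are distinct edges $f'_0=\ov{f_0},f'_1,\dots,f'_{2k-2}\in\St(w)$ whose stabilizers generate $G_w$. For $j\ge1$ choose $\gamma_j\in G_v$ with $\gamma_jf_0=f_j$. Then $(f_j,\gamma_jf'_j)$ is a reduced path starting at $v$.

For $1\le i\le k-1$, the paths with $j=2i-1$ and $j=2i$ together form a segment of length $4$. By (iii) there is a non-empty open set $O_i$ of hyperbolic elements whose axes contain this segment. Since $F$ is transitive and generated by point stabilizers, there is $f\in\St(w)$ for which the open set $O_k=\{h\in G_f: h\ov{f_0}\ne\ov{f_0}\}$ is non-empty.

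Fix $g_i\in O_i$ for $i<k$. By Proposition \ref{random}, for almost every $h\in O_k$ the closure $H$ of $\langle g_1,\dots,g_{k-1},h\rangle$ contains the stabilizers of $f_j$ and $\gamma_jf_j'$ for all $j\ge1$. It then contains $G_{hf_1}$ as well. The path $\ov{f_1},f_0,h\ov{f_0},hf_1$ is reduced, so $G_{f_0}\le H$ by (ii). Hence $G_v\le H$. Conjugating by the $\gamma_j^{-1}$ gives $G_{f_j'}\le H$ for all $j$. Thus $G_w\le H$ and $H=G$.
\end{proof}

\begin{corollary}\label{two}
Assume that there are points $\omega\ne\omega'$ in the same orbit of $\langle F_\omega,F_{\omega'}\rangle$. Then $G$ is positively $2$-generated.
\end{corollary}

\begin{proof}
Let $\ve_1,\dots,\ve_r$ be a path in $T$, with backtracking allowed. We construct a reduced path $\eta_1,\dots,\eta_r$ and elements $c_i\in\langle G_{\eta_1},\dots,G_{\eta_i}\rangle$ with $c_i\eta_i=\ve_i$. Put $\eta_1=\ve_1$ and $c_1=1$. If $\ve_{i+1}\ne\ov{\ve_i}$, put $\eta_{i+1}=c_i^{-1}\ve_{i+1}$ and $c_{i+1}=c_i$. If $\ve_{i+1}=\ov{\ve_i}$, the hypothesis and the transitivity of $F$ provide an edge $\eta_{i+1}\ne\ov{\eta_i}$ with the same origin as $\ov{\eta_i}$, and $c\in\langle G_{\eta_i},G_{\eta_{i+1}}\rangle$ with $c\,\eta_{i+1}=\ov{\eta_i}$. In this case put $c_{i+1}=c_ic$.

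By (i), finitely many edge stabilizers generate $G$. If the path $(\ve_i)$ runs through these edges, then the groups $G_{\eta_i}$ generate $G$. Now apply (iii) to the path $(\eta_i)$, and then Proposition \ref{random}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We use Wielandt's zipper lemma \cite[Theorem 2.9]{Is}: if a subgroup $P$ of a finite group $L$ is subnormal in every proper subgroup containing it, but not in $L$, then $P$ lies in a unique maximal subgroup of $L$.

The proper subgroup $P=F_\omega$ has normal closure $F$, so it is not subnormal. Let $L\ge P$ be minimal such that $P$ is not subnormal in $L$, and let $M$ be the unique maximal subgroup of $L$ containing $P$. Since $P$ is subnormal in $M$, the subgroup $M$ is not normal in $L$, and so it is self-normalizing. For $x\in L\setminus M$, uniqueness gives $xPx^{-1}\not\le M$, whence $\langle P,xPx^{-1}\rangle=L\ni x$. Corollary \ref{two} therefore applies with $\omega'=x\omega$.
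\end{proof}

\section{Small subgroups of the local action}

The properties of $F$ needed for Theorem \ref{main} are collected in the following proposition, whose proof occupies this section.

\begin{proposition}\label{local}
For every $n\ge3$ there is a finitely presented admissible group $F<{\rm Sym}(\Omega)$ such that:
\begin{itemize}
\item[{\rm 1)}] $F$ is generated by the stabilizers of $n+1$ distinct points.
\item[{\rm 2)}] Let $E\subset F$ and $\emptyset\ne S\subset\Omega$ satisfy $2|E|+|S|\le n$, and put $A=\langle E,\,F_s:s\in S\rangle$. Then
\begin{itemize}
\item[{\rm (a)}] $A\ne F$;
\item[{\rm (b)}] there are a set $E'\subset A$ with $|E'|\le|E|$ and a set $S'$ of representatives for the $A$-orbits in $A\cdot S$ such that $A=\langle E',\,F_s:s\in S'\rangle$.
\end{itemize}
\end{itemize}
\end{proposition}

The group $F$ will contain, with index $2$, a small cancellation group $B$ on $n$ generators all of whose $(n-1)$-generated subgroups are free. Groups with this last property appear in \cite{Gu}, \cite{ArOl}, \cite{Bu}, and the minimal graph argument in Lemma \ref{free} is that of Arzhantseva and Ol'shanskii \cite{ArOl}. We need a presentation with an additional symmetry, so we give the details.

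Put $m=20000\,n^4$, $Q=2nm$ and $\Lambda=2nQ$. For $1\le i\le n$ and $1\le\ell\le m$ let $q(i,\ell)=(n+i-1)m+\ell$. These integers are pairwise distinct and lie in $(Q/2,Q]$. Define positive words in the letters $a_1,\dots,a_n$ by
\[
b(i,\ell)=a_1^{q(i,\ell)}a_2^{q(i,\ell)}\cdots a_n^{q(i,\ell)},\qquad
w_i=b(i,1)\cdots b(i,m),\qquad r_i=a_i\,w_i\,w_i^*,
\]
where $w^*$ is the word $w$ written backwards. Let
\[
B=\langle a_1,\dots,a_n\mid r_1,\dots,r_n\rangle .
\]
We call the words $b(i,\ell)$ and $b(i,\ell)^*$ {\it blocks}. Their lengths lie in $(\Lambda/4,\Lambda/2]$, so $m\Lambda/2<|r_i|\le m\Lambda+1$.

\begin{lemma}\label{sc}
{\rm (a)} A word of length at least $\Lambda$ occurs in at most one position in the cyclic words $r_1,\dots,r_n$.

{\rm (b)} If a non-empty reduced word is trivial in $B$, then it or its inverse contains a subword of length $|r_i|-6\Lambda$ of some cyclic word $r_i$.

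{\rm (c)} $a_1^2\ne1$ in $B$, and $B$ is not free.
\end{lemma}

\begin{proof}
A subword of length $\Lambda$ contains a whole block. It therefore contains $a_1a_2^qa_3$ or $a_3a_2^qa_1$ for some $q=q(i,\ell)$. Each of these words occurs exactly once, which gives (a).

Since the $r_i$ are positive words, (a) shows that the presentation satisfies $C'(2/m)$. By Greendlinger's lemma \cite[Theorem V.4.4]{LySc}, a non-empty reduced word which is trivial in $B$ contains a subword of a cyclic permutation of some $r_i^{\pm1}$ of length greater than $(1-6/m)|r_i|$. As $6|r_i|/m<6\Lambda+1$, this gives (b).

By (b), $a_1^2\ne1$. The matrix of exponent sums of the $r_i$ is the identity modulo $2$. Thus $B$ is non-trivial and has finite abelianization, so it is not free.
\end{proof}

\begin{lemma}\label{free}
Every subgroup of $B$ generated by at most $n-1$ elements is free.
\end{lemma}

\begin{proof}
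Consider finite connected directed graphs $X$, with edges labelled by the letters $a_j$, such that $b_1(X)\le n-1$ and the image of $\pi_1(X)\to B$ is conjugate to the given subgroup. Choose one with the fewest edges. Then $X$ has no vertex of valency $1$. It is also folded, that is, distinct edges with the same label have distinct origins and distinct endpoints. We show that $\pi_1(X)\to B$ is injective.

Suppose it is not. By Lemma \ref{sc} (b) there is a directed path $p$ in $X$ with label $u$, where $uu'$ is a cyclic permutation of some $r_i$ and $|u'|=6\Lambda$. Let $V$ consist of the two ends of $p$ and the vertices of valency at least $3$. Then $|V|\le 2b_1(X)<2n$, and $V$ cuts $X$ into $|V|+b_1(X)-1<3n$ arcs. The path $p$ is a concatenation of whole arcs.

We claim that each arc used by $p$ has length at most $6\Lambda$. If the arc is used twice, this follows from Lemma \ref{sc} (a). Suppose that it is used once and is longer than $6\Lambda$. Attach to $X$ a new path $p'$ labelled $u'$ from the end of $p$ to its origin. The label of the loop $pp'$ is trivial in $B$, so the image of the fundamental group is unchanged. This loop crosses our arc exactly once, so deleting the interior of the arc affects neither the image nor connectedness. The resulting graph has the same first Betti number as $X$ and fewer edges, a contradiction.

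Call a vertex a {\it turn} if, at some passage through it, $p$ changes from one letter to another. All but at most one of the maximal powers of a letter in the cyclic word $r_i$ are longer than $Q/2$. An arc of length at most $6\Lambda=12nQ$ therefore has at most $24n+1$ turns in its interior. So there are at most
\[
2n+3n(24n+1)\le80n^2
\]
turns in all.

The word $u'$ meets at most $25$ blocks. Hence, for at least $m/2$ values of $\ell$ with $1<\ell<m$, the subword $b(i,\ell-1)b(i,\ell)b(i,\ell+1)$ of $w_i$ lies in $u$. Fix $j$. For each such $\ell$, the word $a_j^{q(i,\ell)}$ labels a path between two turns. Since $m/2>(80n^2)^2$, two of these paths have the same origin and the same endpoint. Their lengths differ and $X$ is folded, so $X$ contains a closed path labelled by a positive power of $a_j$. For $j=1,\dots,n$ these closed paths have disjoint sets of edges. Thus $b_1(X)\ge n$, a contradiction.
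\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The substitution $a_j\mapsto a_j^{-1}$ sends $r_i$ to the inverse of $r_i^*=w_iw_i^*a_i$, which is a cyclic permutation of $r_i$. It therefore defines an automorphism $\tau$ of $B$, of order $2$ by Lemma \ref{sc} (c). Put
\[
F=B\rtimes\langle\tau\rangle,\qquad \Omega=F/\langle\tau\rangle .
\]
The group $F$ is finitely presented, and it is infinite by Lemmas \ref{sc} (c) and \ref{free}. It acts faithfully on $\Omega$ because $\tau$ is not central. In $F$ we have $w_i^*=\tau w_i^{-1}\tau$, so the relation $r_i=1$ reads
\[
a_i^{-1}\tau=w_i\,\tau\,w_i^{-1}.
\]
Hence $F$ is generated by $n+1$ conjugates of $\tau$, that is, by $n+1$ point stabilizers. In particular $F$ is admissible. The $n+1$ points are distinct by 2) (a), which we prove next.

The group $A$ is a quotient of the free product of $|E|$ infinite cyclic groups and $|S|$ groups of order $2$. The induced map from this free product to $F/B$ is non-trivial on each finite factor, so its kernel is free of rank $2|E|+|S|-1\le n-1$. This kernel surjects onto $A\cap B$. By Lemma \ref{free}, $A\cap B$ is free. Since $B$ is not free, $A\ne F$.

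Thus $A$ is finitely generated and virtually free, and its finite subgroups have order at most $2$. By \cite{KPS} it is the fundamental group of a finite graph of groups of order at most $2$. Collecting the connected components of the subgraph carrying the non-trivial groups, we obtain, as in \cite{DySc},
\[
A=A_0*(C_1\times A_1)*\dots*(C_r\times A_r),
\]
where the $A_i$ are free of finite rank and $|C_i|=2$. Each subgroup of order $2$ in $A$ is conjugate to exactly one $C_i$.

Let $I$ be the set of those $i$ for which $C_i$ is conjugate in $A$ to some $F_s$ with $s\in S$. For $i\in I$ choose $s_i\in A\cdot S$ with $F_{s_i}=C_i$. These points lie in distinct $A$-orbits; extend them to a set $S'$ of representatives. Let $E'$ consist of bases of $A_0,\dots,A_r$ and of the generators of the $C_i$ with $i\notin I$. Then $A=\langle E',F_s:s\in S'\rangle$. Finally, the quotient of $A$ by the normal closure of the $F_s$, $s\in S$, is generated by the image of $E$ and maps onto $(\mathbb Z/2)^{|E'|}$. Hence $|E'|\le|E|$.
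\end{proof}

\section{Estimating $d(U(F)^+)$ from below}

Fix $k\ge3$, let $F$ be given by Proposition \ref{local} for $n=2k-2$, and let $G=U(F)^+$. Then $G\in\cS$ is abstractly simple and compactly presented, and it is positively $k$-generated by Corollary \ref{upper}. It remains to prove Theorem \ref{main} a).

We use Stallings folds \cite{Sta} for graphs of groups, in the manner of \cite{We}, \cite{KWM}. The difference is that we adjoin whole edge stabilizers from the start and do not count them as generators. The group described is then open, and Proposition \ref{local} 2) (b) ensures that folding does not increase the count.

\begin{definition}
A {\rm diagram} is a finite connected graph $\Delta$ with at least one edge, together with
\begin{itemize}
\item[{\rm (1)}] for each vertex $x$, a vertex $\phi(x)$ of $T$ and a finite set $E_x\subset G_{\phi(x)}$;
\item[{\rm (2)}] for each oriented edge $e$, an edge $\phi(e)\in\St(\phi(o(e)))$ and an element $t_e\in G$, such that $t_{\ov e}=t_e^{-1}$ and $t_e\,\phi(\ov e)=\ov{\phi(e)}$.
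\end{itemize}
Its {\rm weight} is $\kappa=b_1(\Delta)+\sum_x|E_x|$.
\end{definition}

Since $G$ preserves types, $\Delta$ has no loops. For a vertex $x$ put
\[
S_x=\{\phi(e):o(e)=x\},\qquad H_x=\langle E_x,\ G_\ve:\ve\in S_x\rangle\le G_{\phi(x)} .
\]
Let $\Pi_x$ be the set of all products
\begin{equation}\label{word}
h_0\,t_{e_1}h_1\cdots t_{e_r}h_r ,
\end{equation}
where $e_1,\dots,e_r$ is a closed path with successive vertices $x=x_0,\dots,x_r=x$, and $h_i\in H_{x_i}$. The $\Pi_x$ are mutually conjugate open subgroups of $G$. We call the diagram {\it full} if they are equal to $G$, and {\it thick} if $|H_x\cdot S_x|\ge2$ for every $x$.

\begin{lemma}\label{start}
If $g_1,\dots,g_{k-1}\in G$ lie in no proper open subgroup, then there is a full thick diagram of weight at most $k-1$.
\end{lemma}

\begin{proof}
Choose a vertex $v$ minimizing $\sum_i{\rm dist}(v,g_iv)$. This sum is positive because $G_v$ is a proper open subgroup. Start with one vertex $x$, put $\phi(x)=v$, and let $E_x$ be the set of those $g_i$ which fix $v$.

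For each other $g_i$, let $\ve_1,\dots,\ve_r$ be the geodesic from $v$ to $g_iv$, and attach at $x$ a cycle $e_1,\dots,e_r$. Send its inner vertices $y$ to those of the geodesic, with $E_y=\emptyset$, and put $\phi(e_j)=\ve_j$. For $j<r$ put $\phi(\ov{e_j})=\ov{\ve_j}$ and $t_{e_j}=1$. Finally put $\phi(\ov{e_r})=g_i^{-1}\ov{\ve_r}$ and $t_{e_r}=g_i$. This diagram has weight at most $k-1$. It is full because the open subgroup $\Pi_x$ contains every $g_i$.

We have $|S_y|=2$ at each inner vertex $y$. Suppose that $H_x\cdot S_x$ is a single edge, from $v$ to $w$. Then the $g_i$ fixing $v$ also fix $w$, and the others satisfy ${\rm dist}(w,g_iw)={\rm dist}(v,g_iv)-2$. This contradicts the choice of $v$, so the diagram is thick.
\end{proof}

\begin{lemma}\label{valency}
In a thick diagram of weight at most $k-1$, every vertex $x$ satisfies $2|E_x|+|S_x|\le n$.
\end{lemma}

\begin{proof}
If $y$ has valency $1$, then $E_y\ne\emptyset$, for otherwise $H_y$ would fix the only element of $S_y$. From $\sum_y(\deg y-2)=2b_1(\Delta)-2$ we get
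\[
|S_x|\le\deg x\le 2b_1(\Delta)+\sum_{y\ne x}|E_y| .
\]
Hence $2|E_x|+|S_x|\le2\kappa\le n$.
\end{proof}

Since $S_x\ne\emptyset$, the group $H_x$ contains $\ker\pi_{\phi(x)}$. It is therefore the preimage of the group $A$ of Proposition \ref{local} 2), taken with $E=\pi_{\phi(x)}(E_x)$ and $S=S_x$. By Lemma \ref{valency}, both conclusions (a) and (b) are available at every vertex of a thick diagram of weight at most $k-1$.

\begin{lemma}\label{fold}
Consider a full thick diagram of weight at most $k-1$ with the fewest edges. If $e\ne f$ have the same origin $x$, then $\phi(e)$ and $\phi(f)$ lie in different $H_x$-orbits.
\end{lemma}

\begin{proof}
Suppose that they lie in the same orbit. Let $E'$ and $S'$ be given by Proposition \ref{local} 2) (b) at $x$. Replace $E_x$ by a lift of $E'$ to $H_x$. For each edge $e'$ with origin $x$, choose $h\in H_x$ with $h\phi(e')\in S'$, replace $\phi(e')$ and $t_{e'}$ by $h\phi(e')$ and $ht_{e'}$, and change $t_{\ov{e'}}$ accordingly. The new set $S_x$ is $S'$, so $H_x$ is unchanged. Consequently $H_x\cdot S_x$ and $\Pi_x$ are unchanged, and the weight has not increased. We may thus assume that $\phi(e)=\phi(f)$.

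Let $y$ and $z$ be the endpoints of $e$ and $f$, and put $c=t_e^{-1}t_f$. Then $c\,\phi(\ov f)=\phi(\ov e)$, and in particular $c\,\phi(z)=\phi(y)$.

\medskip\noindent
{\bf Case 1:} $y=z$. Delete $f$ and add $c$ to $E_y$. The Betti number drops by one, so the weight does not increase. Nothing changes at $x$. The new group $H_y$ contains $c^{-1}G_{\phi(\ov e)}c=G_{\phi(\ov f)}$, and so contains the old one. The new set $H_y\cdot S_y$ contains $\phi(\ov f)$, and so contains the old one. Since $t_f=t_ec$, the group $\Pi_x$ does not decrease.

\medskip\noindent
{\bf Case 2:} $y\ne z$. First translate the data at $z$ by $c$. That is, replace $\phi(z)$ and $E_z$ by $c\,\phi(z)$ and $cE_zc^{-1}$; for each $e'$ with origin $z$, replace $\phi(e')$ and $t_{e'}$ by $c\,\phi(e')$ and $ct_{e'}$, and change $t_{\ov{e'}}$ accordingly. This preserves $\Pi_x$, thickness and the weight. Now $\phi(z)=\phi(y)$, $\phi(\ov f)=\phi(\ov e)$ and $t_f=t_e$. Identify $f$ with $e$ and $z$ with $y$, and give the new vertex the set $E_y\cup E_z$. The Betti number is unchanged, and the new vertex group is $\langle H_y,H_z\rangle$.

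\medskip
In both cases we obtain a full thick diagram of weight at most $k-1$ with fewer edges, a contradiction.
\end{proof}

\begin{lemma}\label{normal}
In a diagram satisfying the conclusion of Lemma \ref{fold}, we have $\Pi_x\cap G_{\phi(x)}=H_x$ for every vertex $x$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Pi_x\setminus H_x$ be written as in (\ref{word}) with $r\ge1$ minimal. Put $\gamma_0=1$, $\gamma_i=h_0t_{e_1}\cdots h_{i-1}t_{e_i}$ and $\eta_i=\gamma_{i-1}h_{i-1}\phi(e_i)$. Then $\ov{\eta_i}=\gamma_i\,\phi(\ov{e_i})$, so $\eta_1,\dots,\eta_r$ is a path in $T$ from $\phi(x)$ to $\gamma\phi(x)$.

Suppose that $\eta_{i+1}=\ov{\eta_i}$ for some $i$. Then $h_i\phi(e_{i+1})=\phi(\ov{e_i})$. By hypothesis this forces $e_{i+1}=\ov{e_i}$, and hence $h_i\in G_{\phi(\ov{e_i})}$. But then
\[
t_{e_i}h_it_{e_{i+1}}=t_{e_i}h_it_{e_i}^{-1}\in G_{\phi(e_i)}\le H_{x_{i-1}},
\]
which contradicts the minimality of $r$. So the path is reduced, and $\gamma\phi(x)\ne\phi(x)$.
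\end{proof}

Suppose finally that some $k-1$ elements of $G$ lie in no proper open subgroup. By Lemmas \ref{start} and \ref{fold} there is a full thick diagram of weight at most $k-1$ to which Lemma \ref{normal} applies. As $\Pi_x=G$, we get $H_x=G_{\phi(x)}$. This contradicts Proposition \ref{local} 2) (a). Assertion a) follows. Since open subgroups are closed, $d(G)\ge k$, and Theorem \ref{main} is proved.

\end{document}
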